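# Two atoms in an anisotropic harmonic trap near a Feshbach resonance at higher partial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the energy spectrum of two atoms in an arbitrary anisotropic harmonic trap near a resonance in any partial wave $l\ge2$. The interaction may have several channels and a van der Waals tail. The levels are the roots of a finite determinant, with an error of order $\varepsilon^4\hbar\omega$, where $\varepsilon$ is the ratio of the interaction length to the oscillator length. We prove that this bound holds uniformly across the resonance and that its order is sharp. The result extends the formula of Suzuki, Liang and Bhaduri [Phys. Rev. A **80**, 033601 (2009)] and accounts for the discrepancy they found at threshold. For a van der Waals tail, the new coefficients are obtained in closed form.

## I. Introduction

A molecule with angular momentum $l\ge2$ is held together by its centrifugal barrier, and stays small even when its binding energy is tuned to zero. In a trap, it therefore contributes levels of a different character from the extended oscillator states. A theory of the spectrum near a Feshbach resonance must describe both kinds of levels and their crossings.

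For an isotropic trap and an interaction of finite range, the $s$- and $p$-wave spectra were found by Busch *et al.* [1] and by Yip [2]. Suzuki, Liang and Bhaduri [3] obtained, for general $l$,

$$
-\frac1{a_l}+\frac12r_lk^2=(-1)^{l+1}\Big(\frac2d\Big)^{2l+1}\frac{\Gamma\big((2l+3-\eta)/4\big)}{\Gamma\big((1-2l-\eta)/4\big)} . \tag{1}
$$

Here $\mu$ is the reduced mass, $d=\sqrt{\hbar/\mu\omega}$, $k^2=2\mu E/\hbar^2$ and $\eta=k^2d^2=2E/\hbar\omega$. They observed that for $l=2$ the formula misses the level near zero energy, and traced this to the neglect of the trap in the matching region.

Later work has gone in three directions. Luu *et al.* [4] and Zhang [5] added powers of $\omega^2$ to the left side of Eq. (1), with coefficients left as parameters of a finite-range interaction. Chen and Gao [6] included the van der Waals tail by quantum-defect theory for weak confinement, and Du [7] gave a series solution for a pure $r^{-6}$ potential at any trap strength. All of these treatments require an isotropic trap. For anisotropic traps, zero-range spectra are known in the $s$ wave [8,9] and, with axial symmetry, in the $p$ wave [10]. Pseudopotentials for $d$ waves exist [10,11], and $s$–$d$ mixing has been studied in waveguide scattering [12]. We know of no spectral equation for an $l\ge2$ resonance in an anisotropic trap.

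In this paper we derive such an equation, for three arbitrary frequencies and a multichannel interaction with an $r^{-6}$ tail, and we prove an error bound for it. Equation (1) misplaces the molecular level by $O(\varepsilon^2)\hbar\omega$. The new equation gives every low-lying level to $O(\varepsilon^4)\hbar\omega$, including at threshold and at level crossings. Its determinant form is analogous to Lüscher's [13]. The proof combines a Feshbach projection with composite inner and outer expansions, of the kind developed in Ref. [14].

## II. The two-body problem

### A. Multichannel scattering

We set $\hbar^2/2\mu=1$, so that the energy is $k^2$. Both atoms have the trap frequencies $\omega_1,\omega_2,\omega_3$ in all channels, and the centre of mass separates. The relative Hamiltonian is

$$
H=-\nabla^2+U(\mathbf x)+V(r)+\lambda W(r),\qquad U=\sum_i\Omega_i^2x_i^2,\quad \Omega_i=\mu\omega_i/\hbar . \tag{2}
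$$

The parameter $\lambda$ is the detuning. The term $\lambda W$ may be a Zeeman shift of the closed channels or a change of well depth. We write $H_0=-\nabla^2+U$ and $h=-\nabla^2+V$, and make three assumptions.

1. $V$ and $W$ are bounded real symmetric matrices on finitely many channels, of which only the first is open. Beyond a radius $R$ they are diagonal, $W_{11}=0$, and $V=\Delta+O(r^{-6})$. Here $\Delta={\rm diag}(0,\Delta_2,\dots)$, with all $\Delta_c>0$.
2. The solutions of $h\phi=0$ that vanish at infinity form exactly one multiplet $\phi_m$, with angular momentum $l\ge2$.
3. The $s$- and $p$-wave scattering lengths $a_0$ and $a_1$ are nonzero at $\lambda=0$.

Let $Y_\sigma$, $\sigma=(j,m)$, be real spherical harmonics. For $j=0,1$ and small $\lambda$, the regular solutions of $(h+\lambda W)u_\sigma=0$ behave at large $r$ as

$$
u_\sigma=Y_\sigma\Big[\frac{r^j}{(2j+1)!!}-a_j\frac{(2j-1)!!}{r^{j+1}}\Big]+O(r^{j-4}). \tag{3}
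$$

Put $w=\langle\phi,W\phi\rangle/\langle\phi,\phi\rangle$, dropping the index $m$ where it is immaterial. By the Fredholm alternative, the equation $h\dot\phi_m=(w-W)\phi_m$ has a decaying solution. We fix the normalization of $\phi_m$, and the multiple of $\phi_m$ contained in $\dot\phi_m$, by

$$
\phi_m=\frac{(2l-1)!!\,Y_{lm}}{r^{l+1}}+O(r^{-l-5}),\qquad
\dot\phi_m=\frac{w\,p\,Y_{lm}}{r^{l-1}}+O(r^{-l-3}), \tag{4}
$$

with $p=(2l-3)!!/2$. The displayed terms lie in the open channel, and the closed components decay exponentially. The remainders follow from the Volterra form of the radial equation for $r>R$, and may be differentiated once.

The resonance is described by

$$
k_r^2=\lambda w+\lambda^2\frac{\langle\phi,(W-w)\dot\phi\rangle}{\langle\phi,\phi\rangle},\qquad
\mathcal N=\langle\phi,\phi\rangle+2\lambda\langle\phi,\dot\phi\rangle, \tag{5}
$$

or equivalently by

$$
1/a_l=-\mathcal Nk_r^2,\qquad r_l=-2\mathcal N . \tag{6}
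$$

For a finite range, $k_r^2$ is the zero of $k^{2l+1}\cot\delta_l$ through order $\lambda^2$. By Bethe's integral formula [15], $r_l/2$ is the slope in $k^2$ at that zero, through order $\lambda$. Thus $a_l$ and $r_l$ are the effective-range parameters, taken at the position of the resonance. With an $r^{-6}$ tail the usual expansion does not exist for $l\ge2$. The integrals in Eq. (5) still converge, and we use them as the definition.

Let $\hat u$ and $\hat\phi$ be the radial factors of $u_{00}$ and $\phi_m$. The $s$-wave effective range is given by

$$
\tfrac12a_0^2r_0=\int_0^\infty\big[(r-a_0)^2-r^2|\hat u|^2\big]dr . \tag{7}
$$

The trap requires one further constant, and a second one when $l=2$:

$$
\rho^2=\frac{\langle\phi,r^2\phi\rangle}{\langle\phi,\phi\rangle},\qquad
\xi=\int_0^\infty\big[r^4\,\hat u\cdot\hat\phi-3(r-a_0)\big]dr . \tag{8}
$$

The first is the mean square radius of the threshold molecule. The second measures the $s$–$d$ mixing that the trap induces within the interaction region.

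### B. Energy spectrum in an anisotropic trap

From now on $\sigma$ runs over the waves $j=0,1,l$. Let $\mathcal Y_\sigma=r^jY_\sigma$ and

$$
\tau_\sigma F=4\pi\,\mathcal Y_\sigma(\nabla)F(0). \tag{9}
$$

This is the coefficient of $r^jY_\sigma/(2j+1)!!$ in the Taylor series of $F$.

Outside the interaction, the wave function is a sum of multipoles $\tau'_\sigma(H_0-k^2)^{-1}(\mathbf x,\mathbf x')$ with amplitudes $\alpha_\sigma$. The prime indicates action on $\mathbf x'$. The regular part of this sum has Taylor coefficients $(Z\alpha)_\sigma$, where

$$
Z_{\sigma\sigma'}(k^2)={\rm f.p.}\!\int_0^\infty e^{k^2t}\,\tau_\sigma\tau'_{\sigma'}\mathcal K_t\,dt , \tag{10}
$$

$$
\mathcal K_t(\mathbf x,\mathbf x')=\prod_i\Big(\frac{\mathsf s_i}{2\pi}\Big)^{1/2}\exp\Big[\mathsf s_ix_ix_i'-\tfrac12\mathsf c_i(x_i^2+x_i'^2)\Big]. \tag{11}
$$

Here $\mathsf s_i=\Omega_i/\sinh2\Omega_it$ and $\mathsf c_i=\Omega_i\coth2\Omega_it$, and f.p. is the Hadamard finite part at $t=0$. Above the oscillator ground state, $Z$ is continued analytically by subtracting its poles (Appendix A). Integrals of this type were used for $s$ and $p$ waves in Refs. [8–10].

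For $d$ waves, write $\mathcal Y_{2m}=\mathbf x\cdot Q_m\mathbf x$, and regard $\mathsf s,\mathsf c$ as diagonal matrices. The $ss$, $sd$ and $dd$ elements of $\tau_\sigma\tau'_{\sigma'}\mathcal K_t/\mathcal K_t(0,0)$ are then

$$
4\pi,\qquad-(4\pi)^{3/2}\,{\rm tr}(Q_m\mathsf c),\qquad(4\pi)^2\big[{\rm tr}(Q_m\mathsf c)\,{\rm tr}(Q_{m'}\mathsf c)+2\,{\rm tr}(Q_m\mathsf sQ_{m'}\mathsf s)\big].
$$

In free space, the interaction would require the regular coefficients to equal $\alpha_\sigma k^{2j+1}\cot\delta_j$. The trap also acts on the molecule itself, and changes this requirement to $(K\alpha)_\sigma$. With $\mathcal U_{\sigma\sigma'}=\oint Y_\sigma\,(U/r^2)\,Y_{\sigma'}\,d\hat{\mathbf x}$, the nonzero elements of the symmetric matrix $K$ are

$$
\begin{aligned}
K_{00,00}&=-\frac1{a_0}+\frac12r_0k^2,\qquad K_{1m,1m}=-\frac1{a_1},\\
K_{lm,lm'}&=\Big(-\frac1{a_l}+\frac12r_lk^2\Big)\delta_{mm'}-\frac12r_l\rho^2\,\mathcal U_{lm,lm'},\\
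K_{00,2m}&=-\frac{\xi}{a_0}\,\mathcal U_{00,2m}\qquad(l=2\text{ only}).
\end{aligned} \tag{12}
$$

Matching the two sets of coefficients gives $\det(K-Z)=0$. The precise statement follows, and is proved in Appendix A. We take $\omega=(\omega_1\omega_2\omega_3)^{1/3}$ and $\varepsilon=R/d$.

**Theorem.** *Fix the interaction and the ratios $\omega_i/\omega$. Choose $\Lambda>0$ different from every oscillator level, and $\lambda_0>0$ with $\lambda_0|w|<\Lambda$. Let $\eta_1,\dots,\eta_N$ be the levels of $d^2H_0$ below $\Lambda$, and set*

$$
\mathcal D(\eta)=\det\big[K-Z\big]\prod_{n=1}^N(\eta_n-\eta). \tag{13}
$$

*There are constants $C$ and $\varepsilon_0$ such that the following holds for all $\varepsilon<\varepsilon_0$ and $|\lambda|d^2\le\lambda_0$. In $[-\Lambda,\Lambda]$, the operator $d^2H$ has exactly $N+2l+1$ eigenvalues and $\mathcal D$ has exactly $N+2l+1$ zeros, both counted with multiplicity. Taken in increasing order, they differ by at most $C\varepsilon^4$. For a van der Waals tail the exponent 4 cannot be increased.*

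The product in Eq. (13) cancels the poles of $Z$ and restores the levels that do not couple to the retained waves. For identical bosons or fermions in one internal state, only the even or odd block is kept.

In an isotropic trap $Z$ is diagonal, and its integrand is proportional to $e^{k^2t}(\sinh 2\Omega t)^{-l-3/2}$. The resulting Beta function is the right side of Eq. (1). The resonant wave therefore obeys

$$
-\frac1{a_l}+\frac12r_l\Big(k^2-\frac{\rho^2}{d^4}\Big)=(-1)^{l+1}\Big(\frac2d\Big)^{2l+1}\frac{\Gamma\big((2l+3-\eta)/4\big)}{\Gamma\big((1-2l-\eta)/4\big)} . \tag{14}
$$

Setting $\rho=0$ returns Eq. (1). For a finite range, the added term is the leading $\omega^2$ term of Refs. [4,5].

## III. Results and Discussion

Suppose first that the resonance energy $E_r=\hbar^2k_r^2/2\mu$ stays a fixed fraction of $\hbar\omega$ away from the oscillator levels. Eliminating the $s$ and $p$ blocks then changes the molecular levels only by $O(\varepsilon^{2l})\hbar\omega$. Up to $O(\varepsilon^4)\hbar\omega$, these $2l+1$ levels are the eigenvalues of

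$$
E_r+\frac{\mu\rho^2}{2}\sum_i\omega_i^2\,\frac{2l(l+1)-1-2\hat L_i^2}{(2l-1)(2l+3)}-\frac{\hbar^2}{\mu|r_l|}Z_{ll}(k_r^2). \tag{15}
$$

Here $\hat L_i$ are the angular momentum matrices of the multiplet, $Z_{ll}$ is the resonant block of $Z$, and we have applied the Wigner–Eckart theorem to $\mathcal U$.

The second term, of order $\varepsilon^2\hbar\omega$, has the form of an asymmetric rigid rotor. The third, of order $\varepsilon^{2l-1}\hbar\omega$, is the only trap effect contained in Eq. (1). Hence for every $l\ge2$, Eq. (1) omits the leading shift of the molecule. For $l=2$ the five rotor shifts, in units of $\mu\rho^2/2$, are

$$
\frac{3\Sigma-2\omega_i^2}{7}\quad(i=1,2,3),\qquad
\frac\Sigma3\pm\frac4{21}\Big(\Sigma^2-3\sum_{i<i'}\omega_i^2\omega_{i'}^2\Big)^{1/2}, \tag{16}
$$

where $\Sigma=\sum_i\omega_i^2$.

Equation (15) can be checked against Table I of Ref. [3], which treats a square well with $R=d/(15\sqrt2)$. At the $d$-wave resonance, numerical integration there gave $0.0017\,\hbar\omega$, while Eq. (1) gave a small negative value. Appendix B shows that $\rho^2=1.573R^2$ and $r_2=-15/R^3$. The last two terms of Eq. (15) are then $0.00175\,\hbar\omega$ and $-0.00004\,\hbar\omega$. Their sum reproduces the published value.

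Anisotropy also opens new avoided crossings. Consider a $d$-wave resonance with $w\neq0$ in an axially symmetric trap, and let $\psi_1$ be the oscillator ground state. Since $\tau_{20}\psi_1=2\sqrt{5\pi}\,(\Omega_\perp-\Omega_z)\psi_1(0)$, the $m=0$ molecule couples to it. Near the crossing, Eq. (13) reduces to a $2\times2$ problem with off-diagonal element $\tau_{20}\psi_1/\sqrt{\mathcal N}$. The minimum gap is

$$
\Delta E=\hbar\,|\omega_\perp-\omega_z|\,|\psi_1(0)|\sqrt{40\pi/|r_2|}\;\big[1+O(\varepsilon)\big]. \tag{17}
$$

Thus a field sweep can convert the motional ground state into a $d$-wave molecule, which symmetry forbids in an isotropic trap.

For real atoms, the tail largely fixes the new constants. Let $V_{11}=-\beta^4/r^6$ for $r>R$, with $\beta=(2\mu C_6/\hbar^2)^{1/4}$. Label by "vdW" the values obtained when the tail solutions are continued to $r=0$. Appendix B gives

$$
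\rho^2_{\rm vdW}=\frac\pi2\,\frac{(2l-1)(2l+3)}{(2l-3)(2l+1)(2l+5)}\,\beta^2,\qquad
\xi_{\rm vdW}=\frac{20}{21}\beta^2\Big(\frac{a_0}{\bar a}-1\Big), \tag{18}
$$

where $\bar a=2\pi\beta/\Gamma(1/4)^2$. Splitting the integral for $\rho^2$ at $R$ gives, at $\lambda=0$, the exact relation

$$
\rho^2=\frac{r_l^{\rm vdW}}{r_l}\big(\rho^2_{\rm vdW}-R_0^2\big)+R_c^2,\qquad 0\le R_0\le R . \tag{19}
$$

Here $R_c^2$ is the contribution to $\rho^2$ from $r<R$ and from the closed channels.

When $R_0$ and $R_c$ are negligible, the shift and splitting of the molecular levels are determined by $C_6$ and $r_l$ alone. For a single-channel $d$-wave resonance in an isotropic trap, the shift is then $(7\pi/60)(\beta/d)^2\hbar\omega$. Such a resonance occurs at $a_0=\bar a$ [16], where $\xi_{\rm vdW}$ vanishes. Chen and Gao [6] found an $\omega^2$ shift for molecules bound by much more than $\hbar\omega$; Eq. (15) holds at threshold.

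In summary, Eq. (13) gives all low-lying levels near an $l\ge2$ resonance in any harmonic trap, with a proved error of sharp order. The result has limits. It assumes weak confinement and central forces, so it omits dipolar splittings. The constant $C$ is not evaluated. Crossing gaps are of order $\varepsilon^{l-1/2}\hbar\omega$, so the theorem resolves them only for $l=2,3,4$. For a strong isotropic trap with a pure $r^{-6}$ potential, the series of Ref. [7] remains the appropriate tool.

## Appendix

### Appendix A: Proof of the theorem

We set $d=1$ and $\mathbf y=\mathbf x/\varepsilon$. The functions $V,W,u_\sigma,\phi_m,\dot\phi_m$ are now functions of $\mathbf y$, and the constants built from them are in units of $R$. Then $H=\varepsilon^{-2}h+\lambda W+U(\mathbf x)$, with $h$ acting on $\mathbf y$, and the detuning in Eq. (5) is $\varepsilon^2\lambda$. Equation (12) becomes

$$
\begin{gathered}
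K_{00,00}=-\frac1{\varepsilon a_0}+\frac{\varepsilon r_0\eta}2,\qquad K_{1m,1m}=-\frac1{\varepsilon^3a_1},\qquad K_{00,2m}=-\frac{\varepsilon\xi}{a_0}\mathcal U_{00,2m},\\
K_{ll}=\varepsilon^{1-2l}\mathcal N\big(\eta_r-\eta+\varepsilon^2\rho^2\,\mathcal U_{ll}\big),
\end{gathered} \tag{A1}
$$

where $\eta_r=\lambda w+O(\varepsilon^2)$ is $k_r^2$ in trap units.

All estimates are uniform for $|\lambda|\le\lambda_0$ and for $\eta$ in a small neighbourhood of $[-\Lambda,\Lambda]$. Let $\psi_1,\dots,\psi_N$ be real orthonormal oscillator states for the levels $\eta_n$. Put $A=H_0-\eta$ and $G_{n\sigma}=\tau_\sigma\psi_n$.

**1. Multipole solutions.** Define

$$
g_\sigma=\int_0^\infty e^{\eta t}\Big[\tau'_\sigma\mathcal K_t-\sum_ne^{-\eta_nt}G_{n\sigma}\psi_n\Big]dt,\qquad
Z'_{\sigma\sigma'}=Z_{\sigma\sigma'}-\sum_n\frac{G_{n\sigma}G_{n\sigma'}}{\eta_n-\eta}.
$$

The same subtraction under the integral (10) shows that $Z'$ is analytic in the window. For $\mathbf x\ne0$, $g_\sigma$ is smooth, decays rapidly, and satisfies $Ag_\sigma=-\sum_nG_{n\sigma}\psi_n$.

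Call a term $r^qY_{j'm'}$ *regular* if $q-j'$ is even and nonnegative, and *singular* if $q-j'$ is odd. At the origin, $g_\sigma$ has a differentiable asymptotic expansion in such terms, with the following properties.

- (a) The coefficient $\tau_{\sigma'}$ of its regular part is $Z'_{\sigma'\sigma}$.
- (b) Its singular part is $(2j-1)!!\,Y_\sigma r^{-j-1}[1+\eta r^2/(4j-2)]$, plus terms of degree at least $3-j$.
- (c) Every singular term except the leading one has $q>-j'-1$.

To prove this, write $e^{\eta t}\mathcal K_t=(4\pi t)^{-3/2}e^{-|\mathbf x-\mathbf x'|^2/4t}\,a$. The factor $a$ is analytic near $t=0$ and depends on the trap only through the matrix ${\rm diag}(\Omega_i^2)$. Expand it, giving weight 2 to $t$ and weight 1 to $\mathbf x,\mathbf x'$. Only even weights $2s$ occur. By dimensional analysis, weight $2s$ has degree at most $s/2$ in that matrix.

A remainder of sufficiently high weight contributes to $g_\sigma$ a function with any prescribed number of continuous derivatives. The part $t>1$ of the integral and the subtracted terms are smooth. Each retained term gives polynomials in $\mathbf x$ times

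$$
\int_0^1t^{-\nu-1}e^{-r^2/4t}dt=\Gamma(\nu)\Big(\frac{r^2}4\Big)^{-\nu}+\sum_{i\ge0}\frac{(-r^2/4)^i}{i!}\,{\rm f.p.}\!\int_0^1t^{-\nu-1-i}dt,
$$

with $\nu$ half an odd integer. The first term produces singular terms, and the sum is entire. This proves (a).

Weight $2s$ produces singular terms of degree $q=-j-1+2s$. For $s\le1$ the trap is absent and the terms are those of free space, which proves (b). Each factor of the matrix changes the angular momentum by at most 2. Hence $j'\ge j-s$ and $q\ge-j'-1+s$, which proves (c).

For spatial integrals, f.p. denotes the constant term of $\int_{r>\delta}$ as $\delta\to0$. No logarithms occur below. Indeed, after angular integration, a product of two singular terms has even degree, and any other product has degree at least $-1$.

Green's identity gives

$$
{\rm f.p.}\!\int(F_1AF_2-F_2AF_1)=\text{constant term of }\oint_{r=\delta}(F_1\partial_rF_2-F_2\partial_rF_1). \tag{A2}
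$$

A pair $r^{q_1}Y_\sigma$, $r^{q_2}Y_\sigma$ contributes $(q_2-q_1)\delta^{q_1+q_2+1}$. By (c), only the pair of degrees $j$ and $-j-1$ gives a constant. For $F_1=\psi_n$ and $F_2=g_\sigma$, the right side is $-G_{n\sigma}$. It follows that $(\eta_n-\eta)\,{\rm f.p.}\langle\psi_n,g_\sigma\rangle=0$, and by continuity in $\eta$,

$$
{\rm f.p.}\langle\psi_n,g_\sigma\rangle=0. \tag{A3}
$$

**2. Trial functions.** For $v=(c,b)\in\mathbb R^N\oplus\mathbb R^{2l+1}$, let

$$
F=\sum_nc_n\psi_n+\sum_\sigma\alpha_\sigma g_\sigma,\qquad F_\sigma=(G^Tc+Z'\alpha)_\sigma,
$$

$$
\alpha_{lm}=\varepsilon^{l-1/2}b_m,\qquad\alpha_\sigma=-a_j\varepsilon^{2j+1}F_\sigma\quad(j=0,1). \tag{A4}
$$

For small $\varepsilon$ these linear equations determine $\alpha$, and $F_\sigma=O(|v|)$. Away from the origin,

$$
AF=f\equiv\sum_n\big[(\eta_n-\eta)c_n-(G\alpha)_n\big]\psi_n .
$$

Let $\theta$ be a smooth radial function, equal to 0 inside radius 1 and to 1 outside radius 2. Put $\chi=1-\theta(\mathbf x)$ and $\theta_\varepsilon=\theta(\mathbf y)$, and define

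$$
\kappa=\eta-\lambda w,\qquad z_m=p\,\theta(\mathbf y)Y_{lm}\,y^{1-l},\qquad\zeta_m=\lambda\dot\phi_m+\kappa z_m .
$$

Here $z_m$, like $F$, lies in the open channel. The inner function is $I=I_B+I_r$, with

$$
I_B=\sum_{j\le1}\varepsilon^jF_\sigma u_\sigma(\mathbf y),\qquad I_r=\varepsilon^{-3/2}\sum_mb_m(\phi_m+\varepsilon^2\zeta_m)(\mathbf y).
$$

By Eqs. (3) and (4), its asymptotic form is

$$
T=\sum_{j\le1}Y_\sigma\Big[\frac{F_\sigma r^j}{(2j+1)!!}+\frac{(2j-1)!!\,\alpha_\sigma}{r^{j+1}}\Big]+\sum_m\alpha_{lm}Y_{lm}\Big[\frac{(2l-1)!!}{r^{l+1}}+\frac{\eta p}{r^{l-1}}\Big].
$$

The trial function is

$$
\Psi=\chi I+\theta_\varepsilon P,\qquad P=F-\chi T .
$$

The regular terms of $P$ have degree at least 2. By (b), its singular terms have degrees at least $1$, $0$ and $3-l$, with coefficients $O(\varepsilon|v|)$, $O(\varepsilon^3|v|)$ and $O(\varepsilon^{l-1/2}|v|)$ respectively. Hence

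$$
|\nabla^iP|\le C|v|\,r^{2-i}\qquad(\varepsilon\le r\le2,\ i\le2). \tag{A5}
$$

The equations for $u_\sigma$, $\phi_m$ and $\dot\phi_m$ give

$$
\begin{aligned}
(H-\eta)I={}&(U-\eta)I_B+\varepsilon^{-3/2}\sum_mb_m\Big\{\kappa(hz_m-\phi_m)\\
&+\varepsilon^2\big[U(\mathbf y)\phi_m+(\lambda W-\eta)\zeta_m\big]+\varepsilon^4U(\mathbf y)\zeta_m\Big\}.
\end{aligned} \tag{A6}
$$

Our choice of $p$ makes $hz_m-\phi_m=O(y^{-l-5})$. Replacing each function in Eq. (A6) by its asymptotic form yields exactly $AT$. Therefore

$$
(H-\eta)(\chi I)-A(\chi T)=O(S)\qquad(r\ge\varepsilon), \tag{A7}
$$

$$
S=\frac{|v|}{(1+y)^4}+\frac{\varepsilon^{-3/2}|\kappa b|}{(1+y)^7}.
$$

For $r\ge2\varepsilon$, the interaction acting on $P$ is $O(\varepsilon^4r^{-6}|P|)=O(S)$. For $r\le2\varepsilon$, each of $(H-\eta)I$, $(H-\eta)(\theta_\varepsilon P)$ and $f$ is $O(S)$, by Eqs. (A5) and (A6). Thus

$$
D\equiv(H-\eta)\Psi-f=O(S),\qquad\|rD\|\le C\big(\varepsilon^{5/2}|v|+\varepsilon|\kappa b|\big). \tag{A8}
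$$

**3. The energy of the trial function.** Put $\mathcal E=\varepsilon^4|v|^2+\varepsilon^2|\kappa b|^2$. We claim that

$$
\langle\Psi,(H-\eta)\Psi\rangle=\mathcal Q(c,\alpha)+O(\mathcal E), \tag{A9}
$$

$$
\mathcal Q=\sum_n(\eta_n-\eta)c_n^2-2c\cdot G\alpha+\alpha\cdot(K-Z')\alpha .
$$

By symmetry of $H$, the left side equals

$$
\langle\theta_\varepsilon P,\,f+D+(H-\eta)\chi I\rangle+\langle\chi I,(H-\eta)\chi I\rangle .
$$

Equation (A5) and the decay of $P$ give $\int\theta_\varepsilon|P|S=O(\varepsilon^4|v|^2+\varepsilon^{7/2}|v||\kappa b|)=O(\mathcal E)$. In the first term we may therefore drop $D$ and replace $(H-\eta)\chi I$ by $A\chi T$.

Every homogeneous term of $P(f+AT)$ is $O(\varepsilon^2|v|^2)$ at $r=\varepsilon$. Removing $\theta_\varepsilon$ and taking the finite part thus costs $O(\varepsilon^5|v|^2)$. On $1\le r\le2$, the second term differs from $\int\chi TA\chi T$ by $O(\varepsilon^4|v|^2)$. The left side of Eq. (A9) is therefore $J_{\rm out}+J_{\rm in}+O(\mathcal E)$, where

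$$
J_{\rm out}={\rm f.p.}\!\int\big[P(f+A\chi T)+\chi T\,A\chi T\big],\qquad
J_{\rm in}={\rm f.p.}\!\int_{r<1}\big[I\cdot(H-\eta)I-T\,AT\big].
$$

Since $A\chi T=f-AP$, the outer integral is ${\rm f.p.}\int Ff+{\rm f.p.}\int(PA\chi T-\chi TAP)$. In Eq. (A2), the only contributing pair is the $r^l$ term of $P$ with the $r^{-l-1}$ term of $T$. With Eq. (A3) we find

$$
J_{\rm out}=\sum_n(\eta_n-\eta)c_n^2-c\cdot G\alpha-\sum_m\alpha_{lm}F_{lm}. \tag{A10}
$$

We evaluate $J_{\rm in}$ in the variable $\mathbf y$, over $y<1/\varepsilon$, in three parts.

*Background terms.* After subtraction of the asymptotic forms, $|u_{00}|^2$ is $O(y^{-4})$ and $|u_{1m}|^2$ is $O(y^{-2})$. The $s$-wave term with $U$ and all $p$-wave terms are then $O(\varepsilon^4|v|^2)$. The $s$–$p$ terms vanish by parity. By Eq. (7), the remaining $s$-wave term is

$$
\tfrac12\varepsilon^3a_0^2r_0\eta F_{00}^2+O(\varepsilon^4|v|^2)=\tfrac12\varepsilon r_0\eta\,\alpha_{00}^2+O(\varepsilon^4|v|^2).
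$$

*Cross terms.* Only $U$ connects $I_B$ with $I_r$. It does so for $(j,l)=(0,2)$ and $(1,3)$, with a prefactor $\varepsilon^{j+7/2}$. In both cases the subtracted integrand containing $\phi$ is $O(y^{-5})$, and the one containing $\varepsilon^2\zeta$ integrates to $O(\varepsilon^2|\ln\varepsilon|)$. The case $(1,3)$ is therefore negligible. By Eq. (8), the case $(0,2)$ gives, up to $O(\mathcal E)$,

$$
2\varepsilon^{7/2}\xi F_{00}\sum_m\mathcal U_{00,2m}b_m=2\alpha_{00}\sum_mK_{00,2m}\alpha_{2m}.
$$

*Resonant terms.* The subtracted integrand is a cubic polynomial in $\varepsilon^2$. Its coefficient of $\varepsilon^{2s}$ is $O(y^{2s-2l-6})$, and so is integrable at infinity. We may extend the integrals to all space and keep only $s=0,1$, at a cost $O(\varepsilon^4|b|^2)$. The subtracted pure powers then have zero finite part. What remains is the quadratic form in $b$ with matrix

$$
\kappa\langle\phi,hz-\phi\rangle+\varepsilon^2\big[\langle\phi,r^2\phi\rangle\,\mathcal U_{ll}+\langle\phi,(\lambda W-\eta)\zeta\rangle+\kappa\langle\zeta,hz-\phi\rangle\big].
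$$

Integration by parts gives $\langle\phi,hz\rangle=0$ and $\langle\dot\phi,hz\rangle=\langle(w-W)\phi,z\rangle$. Write $\lambda W-\eta=\lambda(W-w)-\kappa$. The two terms containing $\lambda\kappa\langle\phi,(W-w)z\rangle$ cancel, leaving

$$
-\kappa\mathcal N+\varepsilon^2\lambda^2\langle\phi,(W-w)\dot\phi\rangle+\varepsilon^2\langle\phi,r^2\phi\rangle\,\mathcal U_{ll}+O(\varepsilon^2\kappa^2).
$$

By Eqs. (5) and (A1), this is $\varepsilon^{2l-1}K_{ll}+O(\varepsilon^4+\varepsilon^2\kappa^2)$.

For $j\le1$, Eq. (A4) gives $-\alpha_\sigma^2/(a_j\varepsilon^{2j+1})=\alpha_\sigma F_\sigma$. The three parts therefore sum to

$$
J_{\rm in}=\alpha\cdot K\alpha-\sum_{j\le1}\alpha_\sigma F_\sigma+O(\mathcal E).
$$

Adding Eq. (A10) proves Eq. (A9).

**4. The complementary subspace.** Give the form domain $X$ of $H$ the norm

$$
\|\psi\|_X^2=\|\nabla\psi\|^2+\|(1+r)\psi\|^2+\varepsilon^{-2}\|\psi_{\rm closed}\|^2 .
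$$

By Hardy's inequality, the form of $H-\eta$ is uniformly bounded on $X$, and the dual norm of $D$ is at most $2\|rD\|$.

Let $q_m(\mathbf y)$ be $\phi_m$ restricted to $y<1$. Let $X_0$ consist of the functions orthogonal to all $\psi_n$ and all $q_m(\mathbf x/\varepsilon)$. We have

$$
\langle\psi_n,\Psi\rangle=c_n+o(1)|v|,\qquad\varepsilon^{-3/2}\langle q_m(\mathbf x/\varepsilon),\Psi\rangle=\|q_m\|^2b_m .
$$

The trial functions therefore span a complement of $X_0$.

We show that the form of $H-\eta$ on $X_0$ has a uniformly bounded inverse for small $\varepsilon$. Otherwise there is a sequence $\varepsilon\to0$, with $\eta$ and $\lambda$ convergent, and there are $\psi\in X_0$ with $\|\psi\|_X=1$ such that

$$
(H-\eta)\psi=\sum_n\gamma_n\psi_n+\sum_m\gamma'_m\varepsilon^{-5/2}q_m(\mathbf x/\varepsilon)+o(1)
$$

in the dual of $X$. Testing with $\psi_n$ and with $\varepsilon^{-1/2}(1-\theta_\varepsilon)\phi_m(\mathbf x/\varepsilon)$ shows that the multipliers are bounded. We pass to a subsequence on which they converge.

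On the trap scale, $\psi$ converges weakly in the oscillator form domain, and hence strongly in $L^2$. The limit $\psi_\infty$ lies in the open channel. Functions supported away from the origin are dense in that domain, so $A\psi_\infty=\sum_n\gamma_n\psi_n$. Since $\psi_\infty$ is orthogonal to every $\psi_n$, and $A$ is invertible on their complement, $\psi_\infty=0$. Thus $\|\psi\|\to0$.

On the interaction scale, $\tilde\psi(\mathbf y)=\varepsilon^{1/2}\psi(\varepsilon\mathbf y)$ has its gradient and its closed components bounded in $L^2$. It converges weakly, and locally in $L^2$, to a solution of $h\tilde\psi_\infty=\sum_m\gamma'_mq_m$. Pairing with $\phi_m$ gives $\gamma'_m=0$. By Assumption 2, $\tilde\psi_\infty$ is a combination of the $\phi_m$, and orthogonality to the $q_m$ makes it zero.

Local convergence, together with Hardy's inequality for the tail, now gives $\langle\tilde\psi,(V-\Delta)\tilde\psi\rangle\to0$. Hence

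$$
\langle\psi,(H-\eta)\psi\rangle=\|\nabla\psi\|^2+\langle\psi,U\psi\rangle+\varepsilon^{-2}\langle\psi,\Delta\psi\rangle+o(1).
$$

The right side is bounded below by a positive constant, while the left side tends to zero. This contradiction proves the claim.

**5. Counting the levels.** Let $M(\eta)$ be the Schur complement of the form of $H-\eta$ onto the trial space, written as a matrix in $v$. Let $n_-$ denote the number of negative eigenvalues. By Sylvester's law of inertia, $H$ has $n_0+n_-(M(\eta))$ levels below $\eta$. Here $n_0$ is the index of the form on $X_0$, which is finite, and constant in the window by step 4.

Since $f$ is orthogonal to $X_0$, the Schur correction is $O(\|rD\|^2)=O(\mathcal E)$. Thus $v\cdot Mv=\mathcal Q+O(\mathcal E)$.

Let $v\cdot M_0v$ be the stationary value of $\mathcal Q$ with respect to the $s$- and $p$-wave amplitudes, at fixed $c$ and $b$. The corresponding block of $K-Z'$ has an inverse of order $\varepsilon$. At the point (A4), the gradient of $\mathcal Q$ in these amplitudes is $O(\varepsilon^2|v|)$. So $\mathcal Q=v\cdot M_0v+O(\varepsilon^5|v|^2)$.

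The matrix $M_0$ is analytic in $\eta$, and

$$
M_0={\rm diag}\big(\eta_n-\eta,\ \mathcal N(\eta_r-\eta)\big)+O(\varepsilon). \tag{A11}
$$

The remainder has derivative $O(\varepsilon)$, and its resonant rows are $O(\varepsilon^{3/2})$. Factoring the determinant of $\mathcal Q$ in two ways shows that $\det M_0$ is $\mathcal D$ times a nonvanishing factor.

By Eq. (A11), the $N+2l+1$ ordered eigenvalues $e_i(\eta)$ of $M_0$ decrease with slopes bounded away from zero. They are positive at $-\Lambda$ and negative at $\Lambda$. Each therefore has one zero, and these are the zeros of $\mathcal D$ with their multiplicities.

The resonant rows give $|\kappa b|\le C(|M_0v|+\varepsilon^{3/2}|v|)$. Consequently

$$
M_0-C(\varepsilon^2M_0^2+\varepsilon^4)\le M\le M_0+C(\varepsilon^2M_0^2+\varepsilon^4).
$$

As $M_0$ is bounded, $e_i\pm C(\varepsilon^2e_i^2+\varepsilon^4)$ has the sign of $e_i$ when $|e_i|>2C\varepsilon^4$ and $\varepsilon$ is small. Using the slope bound, we obtain

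$$
n_-\big(M_0(\eta-C'\varepsilon^4)\big)\le n_-\big(M(\eta)\big)\le n_-\big(M_0(\eta+C'\varepsilon^4)\big).
$$

This proves both the count and the error bound.

**6. Sharpness.** Take an isotropic trap and $V_{11}=-c_6y^{-6}$ for $y>1$, with $c_6\neq0$. Restrict $H$ to one wave $(j,m)$ with $j\ge2$ and $j\ne l$. There $G=0$, so $\mathcal D$ vanishes at the unperturbed levels $\eta_n$. The trial functions reduce to $\theta_\varepsilon\psi_n$, and

$$
\langle\theta_\varepsilon\psi_n,(H-\eta)\theta_\varepsilon\psi_n\rangle=(\eta_n-\eta)\|\theta_\varepsilon\psi_n\|^2+\|\psi_n\nabla\theta_\varepsilon\|^2-c_6\varepsilon^4\|r^{-3}\theta_\varepsilon\psi_n\|^2 .
$$

The middle term and the Schur correction are $O(\varepsilon^5)$. The levels in this wave are simple, and the off-diagonal elements are $O(\varepsilon^4)$. The true level is therefore $\eta_n-c_6\varepsilon^4\|r^{-3}\psi_n\|^2+O(\varepsilon^5)$, so the exponent 4 is attained. ∎

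### Appendix B: Square well and van der Waals tail

Consider a square well of radius $R=1$ and depth $s^2$. It is resonant when $j_{l-1}(s)=0$. Normalize $u=r\hat\phi$ by $u(1)=1$, so that $u=r^{-l}$ outside. Inside, $u''=qu$ with $q=l(l+1)/r^2-s^2$. For any function $g$,

$$
\frac{d}{dr}\Big[g(u'^2-qu^2)-g'uu'+\tfrac12g''u^2\Big]=\big(\tfrac12g'''-2g'q-gq'\big)u^2 .
$$

The choices $g=r$ and $g=r^3$ give

$$
\int_0^1u^2dr=\frac12,\qquad\int_0^1r^2u^2dr=\frac16+\frac{(2l+1)(2l+3)}{12s^2}.
$$

The exterior adds $1/(2l-1)$ and $1/(2l-3)$ respectively. For $l=2$, after restoring the normalization (4), we obtain

$$
r_2=-\frac{15}{R^3},\qquad\rho^2=\Big(\frac75+\frac7{2s^2}\Big)R^2 .
$$

The first resonance has $s=4.4934$, so $\rho^2=1.573R^2$.

For the potential $-\beta^4/r^6$, put $t=\beta^2/2r^2$ and $\nu=(2l+1)/4$. The zero-energy solutions normalized as in Eqs. (3) and (4) are

$$
r\hat\phi=A_l\sqrt r\,J_\nu(t),\qquad A_l=(2l-1)!!\,\Gamma(\nu+1)(2/\beta)^{2\nu},
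$$

$$
r\hat u=\sqrt r\Big[(\beta/2)^{1/2}\Gamma(\tfrac34)J_{-1/4}(t)-a_0(2/\beta)^{1/2}\Gamma(\tfrac54)J_{1/4}(t)\Big].
$$

We use the Weber–Schafheitlin integral [17], valid for $\nu+\nu'+1>n>0$:

$$
\int_0^\infty\frac{J_\nu J_{\nu'}}{t^n}dt=\frac{2^{-n}\,\Gamma(n)\,\Gamma\big(\frac{\nu+\nu'+1-n}2\big)}{\Gamma\big(\frac{n+1+\nu-\nu'}2\big)\Gamma\big(\frac{n+1-\nu+\nu'}2\big)\Gamma\big(\frac{n+1+\nu+\nu'}2\big)} .
$$

With $\nu'=\nu$ and $n=2,3$, it gives

$$
\langle\phi,\phi\rangle=\frac{A_l^2\beta^2}{4\pi(\nu^2-\frac14)},\qquad\langle\phi,r^2\phi\rangle=\frac{A_l^2\beta^4}{32\,\nu(\nu^2-1)} .
$$

Their ratio is $\rho^2_{\rm vdW}$ in Eq. (18). The first integral is $-r_l^{\rm vdW}/2$, a quantity already contained in Gao's quantum-defect expansion [16].

For $\xi$, take $n=3$, $\nu=5/4$ and $\nu'=\mp1/4$. The subtraction in Eq. (8) is equivalent to analytic continuation in $n$. The two integrals are $-32/[63\,\Gamma(\tfrac34)\Gamma(\tfrac54)]$ and $-128/(63\pi)$. Using $r^3dr=-(\beta^4/8)\,t^{-3}dt$, we find

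$$
\xi_{\rm vdW}=-\frac{20}{21}\beta^2+\frac{10\,\Gamma(1/4)^2}{21\pi}\,a_0\beta,
$$

which is the second formula of Eq. (18).
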